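# Vacuum fluctuations versus radiation reaction for a centripetally accelerated atom near a reflecting boundary at arbitrary speed and polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the rate of change of the mean energy of an atom circling above a perfectly reflecting plane, for any orbital speed $v$, distance $L$, transition frequency $\omega$ and complex transition dipole. Earlier work, restricted to $v\to1$ and real dipoles, found that vacuum fluctuations dominate radiation reaction whenever the acceleration satisfies $a\gg\omega$. We prove a necessary and sufficient criterion valid at all speeds. Vacuum fluctuations dominate for every linear polarization if and only if $\omega\ll a(\Delta^2/v)^{1/3}$, where $\Delta=\min\{1,\,v+a^2L^2/v^2\}$. The threshold falls from $av^{-1/3}$ far from the plane to $av^{1/3}$ close to it, so at low speed radiation reaction can equal vacuum fluctuations even as $a/\omega\to\infty$. In the near zone, the plane can invert the population of a linearly polarized transition precisely when $v^2<(4\sqrt{19}-17)/6$. For circular polarization in the orbital plane, a large acceleration never makes vacuum fluctuations dominant, at any speed or distance.

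## I. Introduction

The spontaneous transitions of an atom have two sources, vacuum fluctuations and radiation reaction. Dalibard, Dupont-Roc and Cohen-Tannoudji (DDC) showed how to separate them unambiguously [1]. The two cancel for an inertial ground-state atom. Acceleration spoils the cancellation [2], which is the atomic form of the Unruh effect [3].

Circular motion also excites an atom, with a nonthermal spectrum [4–6]. In free space, Bessel expansions of the rates are known [7,8], and excitation can be appreciable at small acceleration if the rotation is fast [7]. The Lamb shift has been studied at low speed [9]. For a circulating spin, the rotation favors one orientation, which connects the circular Unruh effect with the Sokolov–Ternov effect [5,10].

Boundaries modify these processes. A conducting plane has been considered for linear acceleration [11] and for small periodic motions [12]. For rotating detectors, cavities can produce population inversion [13] and resonances [14], and the limit of two closely spaced plates has been treated at nonrelativistic speed [8].

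The closest work is that of Peng, Hu and Yu [15], who studied an orbit parallel to a single reflecting plane. They took $v\to1$ at fixed $a$, assumed real dipole matrix elements, and expanded the rates in six asymptotic regions. They concluded that vacuum fluctuations dominate for $a\gg\omega$, whatever the distance and polarization. This leaves open the crossovers between regions, all speeds below that of light, and transitions with circular polarization.

Here we treat all of these cases. The main result is a two-sided estimate of the ratio of the two contributions, uniform in $v$, $L$ and $\omega$. It confirms the conclusion of Ref. [15] under the assumptions made there, and shows that the conclusion fails if either assumption is dropped. Section II sets up the problem, Sec. III presents the results, and Sec. IV summarizes them. Derivations are in the appendices. We set $\hbar$, $\epsilon_0$ and the speed of light to one.

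## II. The basic formalism

The atom moves on a circle of radius $R$ with angular velocity $\Omega$, at height $L$ above the plane $z=0$. Define

$$v=R\Omega,\qquad \gamma=(1-v^2)^{-1/2},\qquad \kappa=\gamma^2\Omega,\qquad a=v\kappa .$$

Unless $a$ or $\kappa$ is displayed, we use units with $\kappa=1$. The value $v=1$ denotes the ultrarelativistic limit at fixed $a$.

As in Ref. [15], the atom couples through $-e\,\mathbf r\cdot\boldsymbol{\mathcal E}$, and its levels and matrix elements are constant in the corotating frame $(\rho,\phi,z)$. The field in that frame is

$$\boldsymbol{\mathcal E}=\big(\gamma(E_\rho+vB_z),\;E_\phi,\;\gamma(E_z-vB_\rho)\big).$$

Let $G_{ij}(u)=\langle0|\mathcal E_i(\tau+u)\mathcal E_j(\tau)|0\rangle$, with $\tau$ the proper time, and let

$$\mathcal G_{ij}(\nu)=\int du\,e^{i\nu u}G_{ij}(u-i0).$$

Different transitions contribute additively at second order, so we consider one, with frequency $\omega>0$ and dipole $\mathbf d=e\langle\text{upper}|\mathbf r|\text{lower}\rangle$. Its emission and excitation rates are

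$$\Gamma_\downarrow=d_i\,\mathcal G_{ij}(\omega)\,d_j^*,\qquad \Gamma_\uparrow=d_i^*\,\mathcal G_{ij}(-\omega)\,d_j. \tag{1}$$

Since $G_{ij}(u+i0)=G_{ji}(-u-i0)$, the DDC contributions of vacuum fluctuations (VF) and radiation reaction (RR) [1,15] are

$$\Big\langle\frac{dH_A}{d\tau}\Big\rangle_{\rm VF}=\mp\frac\omega2(\Gamma_\downarrow+\Gamma_\uparrow),\qquad \Big\langle\frac{dH_A}{d\tau}\Big\rangle_{\rm RR}=-\frac\omega2(\Gamma_\downarrow-\Gamma_\uparrow). \tag{2}$$

The upper sign refers to the upper level. The relative size of the two is

$$\eta=\frac{\Gamma_\downarrow-\Gamma_\uparrow}{\Gamma_\downarrow+\Gamma_\uparrow}\in[-1,1]. \tag{3}$$

Vacuum fluctuations dominate when $|\eta|\ll1$. For a two-level atom, $\eta$ is also the steady-state population of the lower level minus that of the upper one, so $\eta<0$ means inversion. Radiation reaction is governed by

$$\chi_{ij}(\omega)=\mathcal G_{ij}(\omega)-\mathcal G_{ji}(-\omega),\qquad \Gamma_\downarrow-\Gamma_\uparrow=d_i\chi_{ij}d_j^* .$$

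Below, $c$ and $C$ denote positive constants independent of $v$, $L$, $\omega$ and $\mathbf d$. The relation $f\asymp g$ means $cg\le f\le Cg$.

## III. Spontaneous excitation at arbitrary speed and polarization

### A. Exact rates

For $v<1$, Appendix A gives

$$\mathcal G_{ij}(\nu)=\frac1{\pi\gamma}\sum_{m:\,k>0}k^3\int_0^1d\mu\sum_{\rm TE,TM}f_if_j^*,\qquad k=m\Omega+\frac\nu\gamma, \tag{4}$$

where $m$ runs over the integers and

$$\begin{aligned}
\mathbf f^{\rm TE}&=\Big(\gamma\big(\tfrac m\xi-v\sigma\big)J_m\,\mathcal S,\;\; iJ_m'\,\mathcal S,\;\;\gamma v\mu J_m'\,\mathcal C\Big),\\
\mathbf f^{\rm TM}&=\Big(\gamma\mu J_m'\,\mathcal S,\;\; i\mu\tfrac m\xi J_m\,\mathcal S,\;\;\gamma\big(\tfrac{vm}\xi-\sigma\big)J_m\,\mathcal C\Big).
\end{aligned} \tag{5}$$

Here $\sigma=\sqrt{1-\mu^2}$, $\mathcal S=\sin k\mu L$ and $\mathcal C=\cos k\mu L$. The Bessel functions have argument $\xi=kR\sigma$.

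For radiation reaction the sum can be avoided. Define

$$b(x)=\gamma^2\sin^2\frac x\gamma,\qquad r=\gamma^2(x^2-b),\qquad p=x^2+v^2r,\qquad D=p-L^2 .$$

With $x=u/2$, the correlation functions are

$$G_{ij}=\frac{K_{ij}(x,0)-\epsilon_jK_{ij}(x,L)}{16\pi^2},\qquad K_{ij}=\frac{n_{ij}}{D^3}, \tag{6}$$

where $\epsilon_\rho=\epsilon_\phi=1$, $\epsilon_z=-1$, and

$$\begin{aligned}
n_{zz}&=\tfrac12\big[p'^2-(p+L^2)p''\big], & n_{\rho\phi}&=(p+L^2)b'-v^2br',\\
n_{\phi\phi}&=p-2x^2b+\tfrac12L^2b'', & n_{\rho z}&=vL(p'b'-p''b),\\
n_{\rho\rho}&=n_{\phi\phi}+n_{zz}-D, & n_{\phi z}&=vL(r'-4xb).
\end{aligned} \tag{7}$$

The other entries follow from $G_{ji}(u)=G_{ij}(-u)$. These are the finite-speed correlators of Ref. [15], rewritten in a form that is regular at $v=1$, where $b=x^2$ and $r=x^4/3$.

Only the real poles contribute to $\chi$. They lie at $0$ and $\pm x_0$, where $x_0$ is the unique positive root of $p=L^2$. Hence

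$$\chi_{ij}=\chi^{\rm free}_{ij}-\frac{i\epsilon_j}{8\pi}\sum_{x=\pm x_0}\Big(\frac1{p'}\frac d{dx}\Big)^2\frac{n_{ij}\,e^{2i\omega x}}{p'}, \tag{8}$$

with

$$\begin{aligned}
3\pi\chi^{\rm free}_{zz}&=\omega^3+v^2\omega,\\
3\pi\chi^{\rm free}_{\rho\rho}=3\pi\chi^{\rm free}_{\phi\phi}&=\omega^3+(3+v^2)\omega,\\
3\pi\chi^{\rm free}_{\rho\phi}&=-i(3\omega^2+1+v^2),
\end{aligned} \tag{9}$$

and $\chi^{\rm free}_{\rho z}=\chi^{\rm free}_{\phi z}=0$. At $v=1$ the vacuum fluctuation term is also elementary for all $L$ and $\omega$ (Appendix B).

### B. Linear polarization at arbitrary distance

Let $\eta_{\rm lin}$ be the supremum of $|\eta|$ over real $\mathbf d$.

**Theorem 1.** *For all $0<v\le1$, $L>0$ and $\omega>0$,*

$$\eta_{\rm lin}\asymp\min\left\{1,\;\frac v\Delta\,\frac\omega a+\frac v{\Delta^2}\,\frac{\omega^3}{a^3}\right\},\qquad \Delta=\min\{1,\,v+\kappa^2L^2\}. \tag{10}$$

*In particular, along any sequence of parameters, $\eta_{\rm lin}\to0$ if and only if $\omega/\omega_*\to0$, where*

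$$\omega_*=a\,(\Delta^2/v)^{1/3}. \tag{11}$$

Equation (10) is proved in Appendix D. The last statement follows from it, because the second term in the sum is $(\omega/\omega_*)^3$ and the first is at most $\omega/\omega_*$, since $v\le\Delta\le1$.

*1.* If $v$ is bounded away from zero, then $\eta_{\rm lin}\asymp\min\{1,\omega/a\}$. This extends the conclusion of Ref. [15] to all such speeds and makes it uniform in distance and linear polarization.

*2.* At low speed there are three regions:

| Region | Distance | Threshold $\omega_*$, up to a constant |
|---|---|---|
| Far | $\kappa L\ge1$ | $a\,v^{-1/3}$ |
| Intermediate | $\sqrt v\le\kappa L\le1$ | $a\,v^{-1/3}(\kappa L)^{4/3}$ |
| Near | $\kappa L\le\sqrt v$ | $a\,v^{1/3}$ |

Thus $a\gg\omega$ is not necessary in the far region and not sufficient in the near region.

*3.* A real matrix $\sum d_id_j^*$, summed over degenerate sublevels, is a sum of linearly polarized contributions. The upper bound in Eq. (10) therefore applies to it as well.

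### C. Near region

*1.* The low threshold near the plane comes from a cancellation. For a slow atom with its dipole in the $\rho z$ plane, the $m=1$ amplitudes at small $\omega$ are proportional to $Ld_\rho+Rd_z$ at leading order. This combination sets both the rotating electric quadrupole and the rotating magnetic dipole of the atom together with its image. When it vanishes, excitation proceeds mainly through $m=2$.

Take $d_\phi=0$ and $Ld_\rho+Rd_z=0$, and let $v\to0$ and $\omega/a\to0$ at fixed $L/R$. Appendix D gives

$$\Gamma_\uparrow\sim\frac{8\,va^3}{21\pi}d_z^2,\qquad \Gamma_\downarrow\sim\Big(\frac{8\,va^3}{21\pi}+\frac{2\omega^3}{3\pi}\Big)d_z^2,$$

$$\eta=\frac{\omega^3}{\omega^3+\frac87va^3}+o(1). \tag{12}$$

For example, $\omega=v^{1/4}a$ gives $a/\omega\to\infty$ and $\eta\to1$. The two DDC contributions then cancel to leading order in the ground state, as they do for an inertial atom.

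*2.* The plane can also reverse the sign of radiation reaction. For any speed, as $L\to0$ (Appendix A),

$$\begin{aligned}
3\pi\chi_{zz}&\to2\omega^3+2v^2\omega,\\
3\pi\chi_{\rho z}/L&\to v\big[2\omega^3+(3+2v^2)\omega\big],\\
3\pi\chi_{\rho\rho}/L^2&\to\tfrac45\omega^5+(8+4v^2)\omega^3+\tfrac45(5+16v^2+4v^4)\omega,\\
3\pi\chi_{\phi\phi}/L^2&\to\tfrac45\omega^5+(8+2v^2)\omega^3+\tfrac25(10+27v^2+3v^4)\omega .
\end{aligned} \tag{13}$$

For real $\mathbf d$ the $\phi$ component decouples. The diagonal entries are positive, and the determinant of the $\rho z$ block is

$$\frac{\omega^2}5\Big[8\omega^6+(80+28v^2)\omega^4+(40+148v^2+32v^4)\omega^2+v^2(12v^4+68v^2-5)\Big].$$

Only the last term can be negative. In this limit, therefore, some linearly polarized transition is inverted if and only if

$$v<v_c=\left(\frac{4\sqrt{19}-17}{6}\right)^{1/2}\approx0.269. \tag{14}$$

For $v\ll1$ the inversion window is $\omega<a/\sqrt8$. By Eq. (9), a linearly polarized transition is never inverted in free space. The effect needs both the motion and the plane, but no cavity.

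### D. Circular polarization

Let $\eta_\pm$ refer to $\mathbf d\propto(1,\mp i,0)$.

**Theorem 2.** *There are constants $c,c'>0$ such that, for all $0<v\le1$ and $L>0$,*

$$\eta_+\ge c,\qquad \eta_-\le-c\qquad\text{whenever }\ \omega\le c'\kappa. \tag{15}$$

*Moreover, for every $v$, $L$ and $\omega$, some polarization has $|\eta|\ge c$.*

The proof is at the end of Appendix C.

*1.* Since $\kappa\ge a$, Eq. (15) covers the whole regime $a\gg\omega$. There radiation reaction is as large as vacuum fluctuations, up to a constant factor, and one of the two circular transitions is inverted.

*2.* At $v=1$, with $q=\sqrt{1+4a^2L^2/3}$, Appendix B gives

$$\lim_{\omega/a\to0}\eta_\pm=\pm\frac{64\sqrt3\,(2q^5+q^2-3)}{226\,q^5+\big(\frac2{q+1}\big)^{3/2}(9q^4+69q^3-4q^2-180q-120)}. \tag{16}$$

The magnitude tends to $512\sqrt3/903\approx0.982$ at the plane and to $64\sqrt3/113\approx0.981$ far from it.

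*3.* In free space this asymmetry is the electric analogue of the known spin effect [5,10]. What is new is that it persists, uniformly, at every distance and speed.

## IV. Summary

We have given the two DDC contributions for a circling atom near a reflecting plane at all speeds, distances and polarizations. For linear polarization, their largest ratio obeys Eq. (10), so the dominance threshold is $\omega_*$ and not $a$. Close to the plane, a tilted dipole can suppress excitation or produce inversion. For circular polarization, radiation reaction survives at arbitrarily large acceleration.

The results assume a pointlike atom, a perfect conductor and second-order perturbation theory. The constants in Theorems 1 and 2 are universal, but we have not determined their values. The coefficients in Eqs. (12)–(14) and (16) are exact in the stated limits.

## Appendix A: Correlation functions and mode expansion

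**Correlation functions.** Consider two events with separation $2Y$, and put $D=-Y\cdot Y$ in signature $(-+++)$. Let $e_0,e_0'$ be the four-velocities and $e_i,e_j'$ the spatial frame vectors. Differentiating the Feynman-gauge propagator gives

$$16\pi^2D^2\langle\mathcal E_i\mathcal E_j'\rangle=I(e_i,e_j')I(e_0,e_0')-I(e_i,e_0')I(e_0,e_j'),$$

where $I(e,e')=e\cdot e'+2(e\cdot Y)(e'\cdot Y)/D$. The plane subtracts the same expression with the second event and its frame reflected, which produces $\epsilon_j$.

Place the events at azimuths $\pm x/\gamma$. Then $Y=(\gamma x,0,v\gamma^2\sin(x/\gamma),L)$, with $L=0$ in the direct term. Besides $e_z\cdot e_z'=1$ and $e_z\cdot Y=e_z'\cdot Y=L$, the nonzero products are

$$\begin{gathered}
e_0\cdot Y=e_0'\cdot Y=-\tfrac12p',\qquad e_\rho\cdot Y=-e_\rho'\cdot Y=vb,\qquad e_\phi\cdot Y=e_\phi'\cdot Y=-\tfrac12vr',\\
e_0\cdot e_0'=-\tfrac12p'',\qquad e_\rho\cdot e_\rho'=\tfrac12b'',\qquad e_\phi\cdot e_\phi'=1-2b,\\
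e_\rho\cdot e_\phi'=-e_\phi\cdot e_\rho'=b',\qquad e_\rho\cdot e_0'=-e_0\cdot e_\rho'=vb',\qquad e_\phi\cdot e_0'=e_0\cdot e_\phi'=-2vb .
\end{gathered}$$

Substituting, and using $r''=4b$ and $b'^2=4b(1-b/\gamma^2)$, gives Eq. (7).

**Radiation reaction.** The difference of the two $i0$ prescriptions gives

$$\chi_{ij}=\frac i{4\pi}\sum_{\text{real poles}}{\rm Res}\;e^{2i\omega x}\big[K_{ij}(x,0)-\epsilon_jK_{ij}(x,L)\big].$$

Evaluating the triple poles at $\pm x_0$ in the variable $p$ gives Eq. (8). For small $L$, a fixed circle encloses all three poles, so we may expand in $L$ before taking residues. We use

$$p=x^2+\frac{v^2x^4}3-\frac{2v^2x^6}{45\gamma^2}+\cdots,\qquad b=x^2-\frac{x^4}{3\gamma^2}+\cdots .$$

The singular parts at $x=0$, evaluated at $L=0$, are

$$\begin{aligned}
K_{zz},\ p^{-2}&:\quad x^{-4}-\tfrac23v^2x^{-2},\\
K_{\rho\rho},\ K_{\phi\phi}&:\quad x^{-4}-(2+\tfrac23v^2)x^{-2},\\
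K_{\rho\phi}&:\quad 2x^{-3}-\tfrac43(1+v^2)x^{-1},\\
\partial_LK_{\rho z}&:\quad v\big[2x^{-4}-(2+\tfrac43v^2)x^{-2}\big],\\
\partial_{L^2}K_{\rho\rho}&:\quad 4x^{-6}-(8+4v^2)x^{-4}+\tfrac8{15}(5+16v^2+4v^4)x^{-2},\\
\partial_{L^2}K_{\phi\phi}&:\quad 4x^{-6}-(8+2v^2)x^{-4}+\tfrac4{15}(10+27v^2+3v^4)x^{-2}.
\end{aligned}$$

A term $x^{-j}$ in $16\pi^2G$ contributes $\frac{3i}4(2i\omega)^{j-1}/(j-1)!$ to $3\pi\chi$. This gives Eqs. (9) and (13).

**Mode expansion.** Let $\hat n$ be the horizontal propagation direction and $\hat s=\hat z\times\hat n$. At height $L$, the half-space modes with $0<\mu<1$ are

$$\begin{aligned}
{\rm TE}:&\quad \mathbf E=\hat s\,\mathcal S, & \mathbf B&=\sigma\hat z\,\mathcal S+i\mu\hat n\,\mathcal C,\\
{\rm TM}:&\quad \mathbf E=i\mu\hat n\,\mathcal S-\sigma\hat z\,\mathcal C, & \mathbf B&=\hat s\,\mathcal C,
\end{aligned}$$

each multiplied by $[2k/(2\pi)^3]^{1/2}e^{ik\sigma\hat n\cdot\mathbf x-ikt}$.

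On the orbit the spatial phase is $e^{i\xi\cos\vartheta}=\sum_mi^mJ_m(\xi)e^{im\vartheta}$, where $\vartheta$ is the atom's azimuth measured from $\hat n$. Multiplication by $\cos\vartheta$ replaces $J_m$ with $-iJ_m'$, and multiplication by $\sin\vartheta$ replaces it with $-mJ_m/\xi$. Forming $\boldsymbol{\mathcal E}$ gives Eq. (5), up to an overall phase for each mode. Integration over the direction of $\hat n$ leaves

$$G_{ij}(u)=\frac1{2\pi^2}\sum_m\int_0^\infty k^3dk\int_0^1d\mu\sum_{\rm TE,TM}f_if_j^*\,e^{-i\gamma(k-m\Omega)u}.$$

Its Fourier transform is Eq. (4).

## Appendix B: Ultrarelativistic limit

At $v=1$, $D=x^2+x^4/3-L^2$. Its roots are $\pm x_0$ and $\pm iy_0$, with

$$x_0^2=\tfrac32(q-1),\qquad y_0^2=\tfrac32(q+1),\qquad q=\sqrt{1+4L^2/3}.$$

At a root $x_*$, put $Q=1+2x_*^2/3=\pm q$, $\zeta=2i\nu x_*$, $\lambda=3-2/Q$ and $n_l=x_*^l\,n^{(l)}(x_*)$. The residue of $e^{2i\nu x}K_{ij}$ is

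$$\begin{aligned}
\mathcal R_{ij}(x_*)&=\frac{e^\zeta}{16x_*^5Q^3}\Big[n_0\zeta^2+(2n_1-3\lambda n_0)\zeta+n_2-3\lambda n_1+\Big(21-\frac{30}Q+\frac{12}{Q^2}\Big)n_0\Big]\\
&=\frac{w\,e^\zeta}{16x_*^3Q^3}\,(\alpha\zeta^2+\beta\zeta+\delta).
\end{aligned}$$

Inserting Eq. (7) and $L^2=\frac34(Q^2-1)$ gives the coefficients:

| $ij$ | $w$ | $\alpha$ | $\beta$ | $\delta$ |
|---|---|---|---|---|
| $zz$ | $1$ | $2-Q-Q^2$ | $9Q^2-5Q-12+\frac{12}Q$ | $-9Q^2+21Q-4-\frac{36}Q+\frac{24}{Q^2}$ |
| $\phi\phi$ | $1$ | $4-2Q$ | $-2Q-24+\frac{24}Q$ | $18Q+8-\frac{72}Q+\frac{48}{Q^2}$ |
| $\rho\rho$ | $1$ | $6-3Q-Q^2$ | $9Q^2-11Q-36+\frac{36}Q$ | $-9Q^2+51Q-4-\frac{108}Q+\frac{72}{Q^2}$ |
| $\rho z$ | $2L$ | $2-Q$ | $Q-12+\frac{12}Q$ | $3Q+8-\frac{36}Q+\frac{24}{Q^2}$ |
| $\rho\phi$ | $2x_*$ | $2$ | $-4Q-6+\frac{12}Q$ | $8Q-8-\frac{24}Q+\frac{24}{Q^2}$ |
| $\phi z$ | $-\frac83Lx_*$ | $1$ | $-3+\frac6Q$ | $-\frac{12}Q+\frac{12}{Q^2}$ |

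For $\nu\le0$, closing the contour in the lower half-plane gives

$$\mathcal G_{ij}(\nu)=-\frac i{4\pi}\Big[\mathcal R_{ij}(-i\sqrt3)\big|_{L=0}-\epsilon_j\mathcal R_{ij}(-iy_0)\Big]. \tag{B1}$$

Together with Eq. (8), this determines both rates. The first term reproduces the free-space excitation rates of Ref. [15].

The real poles give

$$3\pi i\,\chi_{\rho\phi}(0)=2-\frac{3-q^2}{q^5}. \tag{B2}$$

Dividing $i\chi_{\rho\phi}(0)$ by $\mathcal G_{\rho\rho}(0)+\mathcal G_{\phi\phi}(0)$, taken from Eq. (B1), yields Eq. (16).

We also need the slope $X=3\pi\,{\rm Re}\,\partial_\omega\chi(0)$. Its nonzero entries are

$$X_{\rho\rho}=4-\frac{9-5q^2}{q^5},\quad X_{\phi\phi}=4-\frac{6-2q^2}{q^5},\quad X_{zz}=1+\frac{3-2q^2}{q^5},\quad X_{\rho z}=\frac{L(6-q^2)}{q^5}.$$

Put $t=q^2-1>0$. Since $q^5\ge1+\frac52t$ and $q^5\ge q^4$,

$$q^5X_{\rho\rho}\ge15t,\qquad q^5X_{\phi\phi}\ge12t,\qquad q^5X_{zz}\ge t^2+2 .$$

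Also $q^{10}X_{\rho z}^2=\frac34t(5-t)^2<15t(t^2+2)$. Hence $X$ is positive definite. So are its limit ${\rm diag}(4,4,1)$ at $L=\infty$ and its rescaled limit at $L=0$, whose entries from Eq. (13) are $20,16,2,5$ in the order above.

## Appendix C: Uniform estimates

Put $\Lambda=\min\{1,L\}$, $T={\rm diag}(\Lambda,\Lambda,1)$ and $\hat{\mathcal G}=T^{-1}\mathcal GT^{-1}$. We write $j_0,j_1$ for the spherical Bessel functions. For real $s$, define

$$h(s)=\frac{p'(s)}{2s}=\gamma^2\big[1-v^2j_0(2s/\gamma)\big]\ge1 .$$

**Lemma 1.** *The matrix $\hat{\mathcal G}(\nu)$ extends continuously to $(v,L)\in[0,1]\times[0,\infty]$. It is continuously differentiable in $\nu$, and $|\hat{\mathcal G}|+|\partial_\nu\hat{\mathcal G}|\le C$ for $\nu\le1$.*

*Proof.* Let $x=s-iy$ with $0<y\le\frac12$. Then

$${\rm Im}\,p=-2sy\gamma^2\Big[1-v^2j_0(2s/\gamma)\frac{\sinh(2y/\gamma)}{2y/\gamma}\Big].$$

Since $\sinh t\le t(1+t^2/5)$ on $[0,1]$, we have $|{\rm Im}\,p|\ge\frac85|s|\,y\,h(s)$. At $s=0$, $p(-iy)\le-y^2(1-y^2/2)<0$. Thus $D$ has no zero in this strip, and we can move the Fourier contour to $y=\frac12$. On that line $|e^{2i\nu x}|=e^\nu$.

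Write $\langle s\rangle=1+|s|$ and $M=1+\min\{|s|,\gamma\}$, so that $h\asymp M^2$. In the strip, $|b^{(l)}|\le CM^{2-l}$ for $l=0,1,2$. Integrating $r''=4b$ gives

$$|p^{(l)}|+|r^{(l)}|\le C\langle s\rangle^{2-l}M^2 .$$

Equation (7) and $L^2\le|D|+|p|$ then imply $|n_{ij}|\le C(\langle s\rangle^2M^4+|D|M^2)$.

On $y=\frac12$ we have $|D|\ge c\langle s\rangle M^2$. This follows from the real part for small $|s|$ and from the imaginary part otherwise. Moreover, $D=p(s)-p(x_0)+O(\langle s\rangle M^2)$, so $|p(s)-p(x_0)|\le C|D|$. Integrating $p'(t)\asymp tM(t)^2$ between $|s|$ and $x_0$, we obtain

$$|D|\ge c\,\langle s\rangle M^2\,\langle|s|-x_0\rangle,\qquad |K_{ij}|\le\frac C{\langle s\rangle\,\langle|s|-x_0\rangle^2}.$$

Hence $\int\langle s\rangle|K_{ij}|\,ds\le C$. The image term tends to zero as $L\to\infty$, uniformly in $v$, because $L^2\le x_0^2+x_0^4/3$.

For $L\le1$, the same bound holds for $\partial_{L^2}K_{ij}$ with $i,j\in\{\rho,\phi\}$, and for $K_{\rho z}/L$ and $K_{\phi z}/L$. This supplies the factors of $T$. Dominated convergence completes the proof. ∎

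**Lemma 2.** *(i) $i\hat{\mathcal G}_{\rho\phi}(0)\ge c$ for all $v$ and $L$. (ii) For each $v_0>0$, ${\rm Re}\,\hat{\mathcal G}(0)$ is uniformly positive definite for $v\ge v_0$ and all $L$.*

*Proof.* By Lemma 1 and compactness, it suffices to prove strict positivity at each point, including $L=0$ and $L=\infty$.

First let $v<1$. At $\nu=0$ we have $\xi=mv\sigma<m$, so $J_m$ and $J_m'$ are nonnegative [16]. Each term of Eq. (4) contributes nonnegatively to both quantities, so we keep only $m=1$. At $L=0$, the factors $\mathcal S/\Lambda$ and $\mathcal C$ become $k\mu$ and $1$. At $L=\infty$, the products $\mathcal S^2$, $\mathcal C^2$ and $\mathcal S\mathcal C$ average to $\frac12$, $\frac12$ and $0$.

For (i), the integrand is

$$\sum_{\rm TE,TM} if_\rho f_\phi^*=\gamma\,\mathcal S^2\,\frac{J_1}\xi J_1'\,(1-\xi^2+\mu^2),$$

which has a positive integral in every case.

For (ii), suppose that $\mathbf d$ is real and both amplitudes $\mathbf d\cdot\mathbf f$ vanish for all $\mu$. Their imaginary parts force $d_\phi=0$. Their real parts give

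$$\begin{pmatrix}(1-\xi^2)J_1/\xi&\mu J_1'\\ \mu J_1'&\mu^2J_1/\xi\end{pmatrix}\begin{pmatrix}d_\rho\,\mathcal S\\ vd_z\,\mathcal C\end{pmatrix}=0 .$$

By Lommel's integral [16], the determinant is $-2\mu^2\xi^{-2}\int_0^\xi tJ_1(t)^2dt\ne0$. Hence $\mathbf d=0$. The same argument works at $L=0$. At $L=\infty$ the real part of the matrix is diagonal with positive entries.

Now let $v=1$. Part (i) follows from $\chi_{\rho\phi}(0)=2\mathcal G_{\rho\phi}(0)$ and Eq. (B2), whose right side is positive, behaves as $8L^2$ at small $L$, and tends to $2$. For (ii), the function $\mathbf d\cdot\hat{\mathcal G}(\nu)\mathbf d$ is nonnegative and differentiable. If it vanished at $\nu=0$, so would its derivative, contradicting the positivity of $X$. ∎

**Lemma 3.** $\eta_{\rm lin}\ge c\min\{1,\ \omega(\omega^2+v^2)\}$.

*Proof.* Equations (6) and (7) give

$$16\pi^2(G_{\rho\rho}-G_{\phi\phi}+G_{zz})=2K_{zz}(x,0)-p^{-2}+D^{-2}.$$

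Taking residues, with $g(t)=3j_1(t)/t$, we find

$$3\pi(\chi_{\rho\rho}-\chi_{\phi\phi}+\chi_{zz})=\omega^3\Big[1+\frac{g(2\omega x_0)}{h(x_0)^2}\Big]+v^2\omega\Big[1+\frac{g(2x_0/\gamma)\,j_0(2\omega x_0)}{h(x_0)^3}\Big].$$

Both $g$ and $j_0$ take values in $[-\frac13,1]$: they are nonnegative on $[0,\pi]$ and smaller than $\frac13$ in modulus beyond it. The right side is therefore at least $\frac23\omega(\omega^2+v^2)$, so some axis has $|\chi_{ii}|\ge c\,\omega(\omega^2+v^2)$.

For a unit dipole, Lemma 1 gives $\Gamma_\uparrow\le C$. The claim follows from

$$|\eta|\ge\tfrac13\min\big\{1,\ |\Gamma_\downarrow-\Gamma_\uparrow|/\Gamma_\uparrow\big\}. \tag{C1}$$

∎

**Proof of Theorem 2.** Take $\mathbf d=(1,\mp i,0)/\sqrt2$ and $\omega\le1$. By Lemma 1,

$$\Gamma_\downarrow-\Gamma_\uparrow=\Lambda^2\big[\pm2i\hat{\mathcal G}_{\rho\phi}(0)+O(\omega)\big],\qquad \Gamma_\downarrow+\Gamma_\uparrow\le C\Lambda^2 .$$

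Lemma 2(i) gives Eq. (15). For $\omega>c'$, Lemma 3 supplies a polarization with $|\eta|\ge c$. ∎

## Appendix D: Proof of Theorem 1

With $\kappa=1$, we must show that

$$\eta_{\rm lin}\asymp\min\Big\{1,\ \frac\omega\Delta+\frac{\omega^3}{v^2\Delta^2}\Big\}.$$

For real $\mathbf d$, put $F(\nu)=\mathbf d\cdot\mathcal G(\nu)\mathbf d$. Then $\Gamma_\downarrow=F(\omega)$ and $\Gamma_\uparrow=F(-\omega)$.

Lemma 3 settles the case $\omega\ge\frac12$, so assume $\omega\le\frac12$. Since $|\eta|\le1$, the upper bound needs proof only for $\omega\le c\Delta$. We fix a small constant $L_0$ in Step 4, and afterwards a small constant $v_0\le\min\{L_0,\frac14\}$.

**Step 1: $v\ge v_0$.** Here the claim is $\eta_{\rm lin}\asymp\omega$. Lemmas 1 and 2 give

$$|F(\pm\omega)-F(0)|\le C\omega|T\mathbf d|^2\le C\omega F(0),$$

which proves the upper bound. Lemma 3 gives the lower bound.

**Step 2: estimates for $v\le v_0$.** Define

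$$W=\Lambda d_\rho,\qquad V=vd_z,\qquad N^2=W^2+V^2+\Lambda^2d_\phi^2 .$$

For $|\nu|\le\frac12$, only $m\ge0$ contributes to Eq. (4). Write $F=F_0+F_+$, where $F_0$ is the $m=0$ term. It vanishes for $\nu\le0$.

For $m=0$, the TM amplitude is $-\gamma\sigma J_0\,\mathcal C\,d_z+O(vN)$ and the TE amplitude is $O(vN)$. Also $\int_0^1\sigma^2\mathcal C^2d\mu=\frac13[1+g(2kL)]\ge\frac29$. Therefore

$$F_0(\omega)\le C\,\frac{\omega^3N^2}{v^2},\qquad F_0(\omega)\ge c\,\frac{\omega^3V^2}{v^2}\quad\text{if }N\le3|V|. \tag{D1}$$

For $m\ge1$ we have $k\asymp m$ and

$$\big(\tfrac{vm}\xi-\sigma\big)J_m\,d_z=(m-k\gamma^2\sigma^2)\,\frac{J_m}\xi\,V .$$

Each amplitude is thus a linear combination of $d_\rho\mathcal S$, $d_\phi\mathcal S$ and $V\mathcal C$. By $|J_m(\xi)|\le(\xi/2)^m/m!$ [16], the coefficients and their first three $\nu$ derivatives are $O((Cv)^{m-1})$. Products of two coefficients with the same $m$ are smooth in $\mu$, and their $\mu$ derivatives are $O((Cv)^{2m-2})$. All sums below therefore converge geometrically.

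**Step 3: $v\le v_0$ and $L\ge L_0$.** Here $\Delta\asymp1$. Using $J_1/\xi=\frac12+O(v^2)$ and $J_1'=\frac12+O(v^2)$, with $k=\Omega+\nu/\gamma$, we get

$$\begin{aligned}
F_+=\frac{k^3}{4\pi}\int_0^1\Big\{&(d_\rho\mathcal S+\mu V\mathcal C)^2+\big[\mu d_\rho\mathcal S+(1-k\sigma^2)V\mathcal C\big]^2\\
&+(1+\mu^2)d_\phi^2\mathcal S^2\Big\}\,d\mu+O(v^2N^2).
\end{aligned} \tag{D2}$$

On $\mathcal S$ and $\mathcal C$, the operator $k\partial_k$ acts as $\mu\partial_\mu$. An integration by parts therefore shows, uniformly in $L$, that $|F_+'|\le CN^2$ and that the error in Eq. (D2) has derivative $O(v^2N^2)$.

The Gram matrix of $\sin k\mu L$ and $\mu\cos k\mu L$ on $[0,1]$ is positive definite for every $kL>0$, and so is its limit at infinity. Hence $F_+(0)\ge cN^2$ for small $v_0$. With Eq. (D1), this gives $|\eta|\le C(\omega+\omega^3/v^2)$.

For the lower bound, first take $\mathbf d=\hat\phi$. The main term of Eq. (D2) is

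$$\frac1{4\pi}\int_0^k(k^2+t^2)\sin^2(tL)\,dt,$$

whose $k$ derivative is at least $c$. Thus $\eta\ge c\,\omega$.

Next take $\mathbf d=\hat z$. Then $\Gamma_\downarrow-\Gamma_\uparrow\ge c\,\omega^3-C\omega v^2$ and $\Gamma_\uparrow\le Cv^2$. If $\omega/v$ exceeds a large constant, Eq. (C1) gives $\eta\ge c\min\{1,\omega^3/v^2\}$. Otherwise $\omega^3/v^2\le C\omega$, and the first choice suffices.

**Step 4: $v\le v_0$ and $L\le L_0$.** Now $\Delta=v+L^2$ is small. Write $F_+(\nu)=\|A(\nu)\|^2$, where $A$ collects the amplitudes $(k^3/\pi\gamma)^{1/2}\,\mathbf d\cdot\mathbf f$ for all $m\ge1$, both mode types and all $\mu$. By Step 2, $A$ and its first three derivatives are $O(N)$.

Put $U=W+V$ and $\bar k=1+\nu$. The $m=1$ amplitudes are

$$\begin{aligned}
\mathbf d\cdot\mathbf f^{\rm TE}&=\tfrac12\mu\,(\bar kU-\nu V+i\bar kLd_\phi),\\
\mathbf d\cdot\mathbf f^{\rm TM}&=\tfrac12(\bar k\mu^2U-\nu V+i\bar k\mu^2Ld_\phi),
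\end{aligned} \tag{D3}$$

with errors $O((v^2+L^2)N)$. The terms with $m\ge2$ are $O(vN)$. Both estimates also hold for the first $\nu$ derivative.

At $\nu=0$ we need the next order. The real parts of the TE amplitudes are

$$\begin{aligned}
m=1:&\quad \tfrac12\mu\big[U-\tfrac16\mu^2L^2(U+2V)\big]+O(\Delta^2N),\\
m=2:&\quad \tfrac12v\sigma\mu\,(2U-V)+O(\Delta^2N).
\end{aligned} \tag{D4}$$

The imaginary part for $m=1$ is $\frac12\mu Ld_\phi[1+O(\Delta)]$. Since $\mu$ and $\mu^3$ are linearly independent,

$$\|A(0)\|\ge c\big(|U|+L^2|U+2V|+v|2U-V|+L|d_\phi|\big)-C\Delta^2N\ge c\,\Delta N$$

once $L_0$ is small. Consequently,

$$\|A(\pm\omega)-A(0)\|\le C\frac\omega\Delta\|A(0)\|,\qquad F_0(\omega)\le\frac{C\omega^3}{v^2\Delta^2}\|A(0)\|^2 .$$

These inequalities prove the upper bound.

For the lower bound, take $d_\phi=0$. Integrating the squares of Eq. (D3) gives

$$F_+'(0)=\frac{U(2U-V)}{3\pi}+O(\Delta N^2).$$

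Choose $U=-P\Delta V$, where $P$ is a large constant, and take $L_0$ small enough that $P\Delta\le1$. Then $N\le3|V|$, so the error is $O(\Delta V^2)$ independently of $P$. For large $P$, it follows that $F_+'(0)\ge\Delta V^2$.

Taylor's theorem and Eq. (D1) now give, for small $v_0$,

$$\Gamma_\downarrow-\Gamma_\uparrow\ge\Big(2\omega\Delta-C\omega^3+c\frac{\omega^3}{v^2}\Big)V^2\ge c\Big(\omega\Delta+\frac{\omega^3}{v^2}\Big)V^2 .$$

For this polarization, Eq. (D3) gives $\|A(0)\|\le C\Delta|V|$, and hence $\Gamma_\uparrow\le C(\Delta^2+\omega^2)V^2$. Finally, $\omega^2\le\omega\Delta+\omega^3/v^2$, so Eq. (C1) yields the required lower bound. This completes the proof of Theorem 1. ∎

**Derivation of Eq. (12).** In the stated limit, $L\asymp v$, $U=O(v^2V)$ and $\omega=o(v)$. By Eq. (D3), the $m=1$ amplitudes are $o(vV)$. Those with $m\ge3$ are $O(v^2V)$. The $m=2$ TE amplitude is given by Eq. (D4), and the TM amplitude is $\mu$ times it at leading order. Thus

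$$F_+(\pm\omega)\sim\frac8\pi\,\frac{v^2V^2}4\int_0^1(1-\mu^2)(\mu^2+\mu^4)\,d\mu=\frac{8v^4d_z^2}{21\pi},\qquad F_0(\omega)\sim\frac{2\omega^3d_z^2}{3\pi}.$$

Restoring $\kappa=a/v$ gives Eq. (12).
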